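\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Km}{\mathsf{K}_{\mathrm{mbs}}}
\newcommand{\Rm}{\mathsf{R}_{\mathrm{mbs}}}
\newcommand{\Rs}{\mathsf{R}_{\mathrm{sbs}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Universal Constant Gaps for Cache-aided Fog-RANs with Downlink and Sidelink Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wan, Tuninetti, Ji and Caire introduced a Fog Radio Access Network (Fog-RAN) in which a Macro-cell Base Station (MBS) with $\Ns$ files serves $\Km$ cache-less users and $\Hs$ Small-cell Base Stations (SBSs). Each SBS caches $\Ms$ files, serves its own users, and talks to the other SBSs over a sidelink. They determined the region of downlink and sidelink loads to within a factor of $22$ when the SBSs are equally occupied. For arbitrary occupancies their factor is $2\min\{\Hs,(\Ns-\Km)/\Ms\}$, which is unbounded. This paper determines the whole region to within a factor of $3$, for all parameters and with no restriction on the codes. The factor drops to $2$, again for all parameters, if each cache is enlarged by $\Ls_1$ files, where $\Ls_1$ is the largest occupancy. With no enlargement it is at most $2+4\Ls_1/\Ms$. In two regimes the region is found exactly. Finally, one uncoded placement that ignores the topology is shown to be within a factor of $3$ of the topology-aware optimum for all topologies at once.
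\end{abstract}

\section{Introduction}
Maddah-Ali and Niesen (MAN) showed in~\cite{man} that caches filled before the demands are known allow one coded transmission to serve many users. Ji, Caire and Molisch~\cite{jcm} obtained a similar gain in Device-to-Device (D2D) networks, where the caches themselves transmit. The Fog-RAN model of Wan, Tuninetti, Ji and Caire~\cite{fog} contains both problems, together with shared caches and cache-less users.

\subsection{Brief Description of the Fog-RAN Model}
An MBS broadcasts on a downlink to its own users and to the SBSs. The SBSs then broadcast to one another on a sidelink, and each of them hands the requested files to its users at no cost. The number of users of an SBS is its \emph{occupancy number}. The two links have different costs, so the object of study is a two-dimensional region of worst-case loads.

\subsection{Related Works}
\paragraph{The Fog-RAN model}
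The closest work is~\cite{fog}. When the library exceeds $\Km+\Ls_1$ files, its main results give a gap of $2\min\{\Hs,(\Ns-\Km)/\Ms\}$ in general and a gap of $22$ for equal occupancy numbers~\cite[Theorems 7 and 8]{fog}. For smaller libraries the gap is at most $\Hs/(\Hs-1)$. For topology-agnostic placement, \cite{fog} gives schemes but no optimality guarantee.

\paragraph{Systems with one user per cache}
The single bottleneck-link load is known to within a factor of $2.315$ by~\cite{wbw} and $2.00884$ by~\cite{yma}. The D2D load is known to within a factor of $4$~\cite{gr,yapar}. The delay of a network with both kinds of links is studied in~\cite{coop}.

\paragraph{Systems with shared caches}
For equal occupancy numbers and no sidelink, \cite{st} proves a gap of $11$. For unequal numbers, the optimality results of~\cite{pue,pbe} assume uncoded placement that is in addition topology-agnostic or regular, and they have no sidelink.

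\subsection{Contributions}
In the topology-aware results below, the factors multiply only the sidelink load and the part of the downlink load above $\Km$. This is stronger than multiplying the whole loads.
\begin{itemize}
\item \emph{Converse.} Theorem~\ref{thm:conv} gives bounds for unequal occupancy numbers and arbitrary codes. One of them exploits that an SBS learns nothing from its own transmission.
\item \emph{Factor $3$.} Theorem~\ref{thm:three} replaces both gaps of~\cite{fog} by $3$. As special cases it improves the factors $4$ of~\cite{gr,yapar} and $11$ of~\cite{st}.
\item \emph{Factor $2$.} Theorem~\ref{thm:two} gives the factor $2$ with $\Ls_1$ extra files per cache, and at most $2+4\Ls_1/\Ms$ without them. The gap bound therefore tends to $2$ as the library grows with $\Ms/\Ns$ and the topology fixed.
\item \emph{Exact optimality.} Theorem~\ref{thm:exact} gives the whole region when the caches are large, or when every SBS can request the entire library.
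\item \emph{Topology-agnostic systems.} By Theorem~\ref{thm:agn}, knowledge of the topology and coded placement are together worth at most a factor of $3$.
\end{itemize}
We do not prove the factor $2$ at equal memory for all parameters. For one user per cache and no sidelink, the constant of~\cite{yma} remains the better one in general.

\subsection{Paper Organization}
Section~\ref{sec:model} states the model and Section~\ref{sec:conv} the converse. Section~\ref{sec:ach} gives the scheme and the optimality results. Section~\ref{sec:agn} treats topology-agnostic placement, and Section~\ref{sec:end} concludes. The longer proofs are in the appendices.

\subsection{Notation Convention}
We write $[a:b]=\{a,\dots,b\}$, $[b]=[1:b]$ and $[x]^+=\max\{x,0\}$. A set used as a subscript of a random variable denotes a tuple. Entropy is $H(\cdot)$, while $\Hs$ is the number of SBSs. We repeatedly use Chebyshev's sum inequality: $\sum_{h\in[\Hs]}a_hc_h\ge\frac1\Hs\sum_ha_h\sum_hc_h$ when both sequences are nonincreasing.

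\section{System Model}\label{sec:model}
We use the model of~\cite{fog}. The files $F_1,\dots,F_\Ns$ are independent, and each consists of $\Bs$ uniform bits. The MBS serves $\Km$ users directly. SBS $h\in[\Hs]$ serves $\Ls_h$ users, where $\Ls_1\ge\dots\ge\Ls_\Hs\ge0$ and $\Ls_1\ge1$.

\emph{Placement Phase.} SBS $h$ stores a function $Z_h$ of the files with $H(Z_h)\le\Ms\Bs$. The function may depend on the topology $(\Km,\Ls_1,\dots,\Ls_\Hs)$ but not on the demands.

\emph{Delivery Phase.} Each user requests one file, and all demands are announced. The MBS sends a function $X_0$ of the files. SBS $h$ then sends a function $X_h$ of $(Z_h,X_0)$. The users of the MBS decode from $X_0$. SBS $h$ decodes the files of its users from $Z_h$ and $X:=(X_0,\dots,X_\Hs)$.

\emph{Objective.} A pair $(\Rm,\Rs)$ is achievable if there are codes with $H(X_0)\le\Rm\Bs$ and $\sum_{h\in[\Hs]}H(X_h)\le\Rs\Bs$ for all demands, whose error probability vanishes as $\Bs\to\infty$.

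The cases $\Hs=1$, $\Ns\le\Km$ and $\Ms>\Ns-\Km$ are solved exactly in~\cite{fog}. Unless stated otherwise we exclude them. Define
\[
n:=\Ns-\Km,\qquad p:=\Ms/n,\qquad t:=\Hs p,\qquad \ell_h:=\min\{\Ls_h,n\},
\]
\[
b_h:=\ell_1+\dots+\ell_h,\qquad b_0:=0,\qquad \bar\ell:=b_\Hs/\Hs,\qquad J:=\min\{b_\Hs,n\}.
\]
Let $\Lambda$ be the piecewise linear function on $[0,\Hs]$ with $\Lambda(h)=b_h$ at the integers. It is concave, so $\Lambda(x)/x$ is nonincreasing. We work with the \emph{excess loads}
\[
(r_0,r_1):=(\Rm-\Km,\ \Rs),
\]
and $\Rc(\Ms)$ denotes the closure of the set of achievable pairs $(r_0,r_1)$.

\section{Topology-aware Fog-RAN Systems: Converse Bound}\label{sec:conv}
\subsection{Main Results and Discussion}
For $k\in[\Hs]$ and $w\ge1$, put
\begin{equation}\label{eq:eps}
\epsilon_k:=\Big[1-\frac{k\Ms+(k-1)\ell_1}{n}\Big]^+,\qquad
w_k:=\min\Big\{w,\frac{\Hs}{\Hs-k}\Big\},
\end{equation}
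with the convention $w_\Hs=w$.

\begin{thm}[Converse]\label{thm:conv}
Every $(r_0,r_1)\in\Rc(\Ms)$ satisfies
\begin{subequations}
\begin{align}
r_0&\ge G(t):=J[1-t]^+,\label{eq:ca}\\
r_0+r_1&\ge\beta-\Ms\sum_{h=0}^{s-1}\frac{\beta-b_h}{n-b_h},\label{eq:cb}\\
r_0+r_1&\ge\sum_{k\in[\Hs]}\ell_k\epsilon_k,\label{eq:cc}\\
wr_0+r_1&\ge\bar\ell\sum_{k\in[\Hs]}w_k\epsilon_k.\label{eq:cd}
\end{align}
\end{subequations}
Here \eqref{eq:cb} holds for every $s\in[\Hs]$ with $b_{s-1}<n$ and every real $\beta\in[b_{s-1},\min\{b_s,n\}]$, and \eqref{eq:cd} holds for every $w\ge1$.
\end{thm}
The proof is in Appendix~\ref{app:conv}. Bound~\eqref{eq:ca} is already in~\cite[Theorem 1]{fog}.

\paragraph*{Bounds \eqref{eq:cb} and \eqref{eq:cc}}
The cut-set bounds of~\cite{fog} reveal several caches at once. Here the caches are revealed one at a time, most occupied first, so that early users profit from few caches. This sequential argument is due to~\cite{wbw,yma}, and independent random demands appear in~\cite{wbw}. The further averaging over cache labels in~\cite{yma} relies on a symmetry that our problem lacks, and we do not use it.

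\paragraph*{Bound \eqref{eq:cd}}
Revealing a cache also reveals its sidelink message. In a random order this removes a fixed share of the remaining sidelink entropy at each step, which produces the weights $w_k$. The step is adapted from the converse for coded distributed computing in~\cite{cdc}. A related average over single cuts is used in~\cite{fog,st}.

\section{Topology-aware Fog-RAN Systems: Achievable Scheme and Optimality}\label{sec:ach}
\subsection{Main Results and Discussion}
For $j\in[\Hs]$ and $\Tc\subseteq[\Hs]$ with $|\Tc|=j+1$, let
\[
a_\Tc:=\max_{h\in\Tc}\ell_h,\qquad \ell_\Tc:=\sum_{h\in\Tc}\ell_h,\qquad d_\Tc:=\max\{a_\Tc,\ell_\Tc/j\}.
\]
Summing over all such sets, define
\begin{equation}\label{eq:AD}
A_j:=\frac{\sum_\Tc a_\Tc}{\binom{\Hs}{j}}=\sum_{h\in[\Hs]}\ell_h\frac{\binom{\Hs-h}{j}}{\binom{\Hs}{j}},\qquad
D_j:=\frac{\sum_\Tc d_\Tc}{\binom{\Hs}{j}}.
\end{equation}
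Note that $A_j\le D_j\le(1+1/j)A_j$, and that $A_\Hs=D_\Hs=0$.

\begin{thm}[Achievable region]\label{thm:ach}
The pair $(J,0)$ is achievable with $\Ms=0$. With $\Ms=jn/\Hs$ and $j\in[\Hs]$, the pair $(0,J)$ and all pairs in
\[
\Pc_j:=\big\{(r_0,r_1)\ge0:\ r_0+r_1\ge A_j,\ \ (1+1/j)r_0+r_1\ge D_j\big\}
\]
are achievable. Memory-sharing between these points is achievable, and any part of the sidelink load can be moved to the downlink.
\end{thm}
Below, ``the scheme'' refers to Theorem~\ref{thm:ach}. Put
\[
T_0:=J,\qquad T_j:=\min\big\{J,\ (1-j/\Hs)\,\Lambda(\Hs/j)\big\}\quad(j\in[\Hs]),
\]
and let $T(t)$ interpolate these values linearly.

\begin{thm}[Order optimality for all parameters]\label{thm:three}
The scheme achieves every $(r_0,r_1)\ge0$ with
\begin{equation}\label{eq:inner}
r_0\ge G(t),\qquad r_0+r_1\ge T(t).
\end{equation}
Conversely, every $(r_0,r_1)\in\Rc(\Ms)$ satisfies $r_0\ge G(t)$ and $r_0+r_1\ge T(t)/3$. In particular, the scheme achieves $(3r_0,3r_1)$.
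\end{thm}
The proof is in Appendix~\ref{app:three}.

\begin{rem}
Two regions of the shape \eqref{eq:inner} cannot in general enclose $\Rc(\Ms)$ with a ratio below $2$. Take $\Ls_h=1$ for all $h$, $n\ge\Hs$ and $t=1$. Then $((\Hs-1)/2,0)$ is achievable, whereas $r_0=0$ forces $r_1\ge\Hs-1$ by~\cite[Theorem 1]{fog}.
\end{rem}

The next result treats the two links separately. Its proof is in Appendix~\ref{app:two}.

\begin{thm}[Factor $2$]\label{thm:two}
Let $(r_0,r_1)\in\Rc(\Ms)$.
\begin{enumerate}
\item With memory $\min\{\Ms+\ell_1,n\}$, the scheme achieves $(2r_0,2r_1)$.
\item With the same memory $\Ms>0$, the scheme achieves $(\gamma r_0,\gamma r_1)$, where
\[
\gamma=\min\{3,\ 2+4\ell_1/\Ms\}.
\]
\end{enumerate}
\end{thm}

In the following two regimes, \cite[Theorems 6 and 11]{fog} leave a gap of $\Hs/(\Hs-1)$ on the sidelink.

\begin{thm}[Exact optimality]\label{thm:exact}
If $\Ms\ge(1-1/\Hs)n$ or $\Ls_\Hs\ge n$, then $\Rc(\Ms)$ is the set of all $(r_0,r_1)\ge0$ with
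\[
r_0\ge G(t),\qquad r_0+r_1\ge\ell_1(1-p),\qquad \Hs r_0+(\Hs-1)r_1\ge b_\Hs(1-p).
\]
\end{thm}
\begin{IEEEproof}
For the converse, use \eqref{eq:ca} and the terms $k=1$ of \eqref{eq:cc} and \eqref{eq:cd}, with $w=\Hs/(\Hs-1)$.

At $t=\Hs-1$ the stated region equals $\Pc_{\Hs-1}$. For larger $t$ it shrinks in proportion to $1-p$, so it is achieved by memory-sharing with $t=\Hs$.

If $\Ls_\Hs\ge n$, the region has two corner points. One is $(n-\Ms,0)$. The other is $(n-\Hs\Ms,\Hs\Ms)$ if $t\le1$, and $(0,\Hs(n-\Ms)/(\Hs-1))$ if $t\ge1$. All are obtained by memory-sharing among the triples $(\Ms,r_0,r_1)=(0,n,0)$, $(n/\Hs,0,n)$ and $(n,0,0)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:ach}}\label{sub:scheme}
The placement is that of~\cite{fog}, and $A_j$ is the load of~\cite{pue}. The delivery refines that of~\cite{fog} by letting the MBS and the SBSs share each multicast group. Unequal transmissions within a group also occur in heterogeneous distributed computing; see, e.g.,~\cite{ww}.

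\paragraph*{Placement Phase}
Fix $j\in[0:\Hs]$. Split each file into equal subfiles $F_{i,\Wc}$, indexed by the $j$-subsets $\Wc$ of $[\Hs]$. For each $\Wc$, encode $(F_{1,\Wc},\dots,F_{\Ns,\Wc})$ with a systematic $(\Ns+n,\Ns)$ MDS code, and store the $n$ parity symbols at every SBS in $\Wc$. This uses memory $jn/\Hs$.

\paragraph*{Delivery Phase}
The MBS first sends $\Km$ distinct files, including all those requested by its own users. By the MDS property, each SBS $h$ now knows every $F_{i,\Wc}$ with $h\in\Wc$. It needs at most $\ell_h$ more files, and at most $J$ distinct files are needed in total. The MBS can send these, which gives $(J,0)$. If $j\ge1$, each of their subfiles can instead be sent by an SBS that holds it, which gives $(0,J)$.

For $\Pc_j$, fix a set $\Tc$ of size $j+1$ and measure lengths in subfiles. For $h\in\Tc$, let $V_h$ be the concatenation of the subfiles $F_{i,\Tc\setminus\{h\}}$ that SBS $h$ needs. It has length at most $\ell_h$, and it is known to the MBS and to the other SBSs in $\Tc$. Suppose that $y_0,y\ge0$ satisfy
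\begin{equation}\label{eq:group}
y_0+y\ge a_\Tc,\qquad (j+1)y_0+jy\ge\ell_\Tc.
\end{equation}
The numbers $y_0+y-\ell_h$, $h\in\Tc$, are then nonnegative and sum to at least $y$. So we can choose $y_h\in[0,y_0+y-\ell_h]$ with $\sum_{h\in\Tc}y_h=y$.

Pad $V_h$ with zeros to length $y_0+y-y_h$. Cut it into a piece of length $y_0$, assigned to the MBS, and a piece of length $y_i$ for each SBS $i\in\Tc\setminus\{h\}$. Every sender broadcasts the XOR of the pieces assigned to it. SBS $h$ knows all the other vectors, so it recovers $V_h$. The cost is $y_0$ on the downlink and $y$ on the sidelink, up to rounding that vanishes as $\Bs\to\infty$.

The three pairs
\[
(a_\Tc,0),\qquad \big(j(d_\Tc-a_\Tc),\ (j+1)a_\Tc-jd_\Tc\big),\qquad (0,d_\Tc)
\]
satisfy \eqref{eq:group}. Summing each of them over $\Tc$ and dividing by $\binom{\Hs}{j}$ gives the corner points of $\Pc_j$. Finally, the MBS can compute every sidelink message, so it can take over any part of them.\hfill$\square$

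\section{Topology-agnostic Systems}\label{sec:agn}
\subsection{Main Results and Discussion}
Now the placement may depend only on $(\Hs,\Ns,\Ms)$, where $0\le\Ms\le\Ns$. We use the uncoded MAN placement with $t_0:=\Hs\Ms/\Ns$, with memory-sharing between $\lfloor t_0\rfloor$ and $\lceil t_0\rceil$.

\begin{thm}[One placement for all topologies]\label{thm:agn}
For every topology, and every pair $(\Rm,\Rs)$ achievable by a code designed for that topology, the uncoded MAN placement achieves $(3\Rm,3\Rs)$.
\end{thm}
The guarantee holds for each topology. It therefore also holds for the average loads under any random topology, which is the criterion of~\cite[Section VI]{fog}.

\subsection{Proof of Theorem~\ref{thm:agn}}
If $\Ns\le\Km$, sending the library is optimal. If no SBS has a user, sending the requested files is optimal. If $\Ms=0$, Theorem~\ref{thm:three} applies directly. Assume that none of these cases occurs, and extend $T$ by $0$ beyond $\Hs$.

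The delivery of Section~\ref{sub:scheme} applies unchanged, since the SBSs hold their subfiles from the start. It achieves the excess loads \eqref{eq:inner} with $t_0$ in place of $t$; the proof in Appendix~\ref{app:three} uses memory-sharing only between adjacent integers.

We bound the cost of replacing $t$ by $t_0$. Let $f_j:=(1-j/\Hs)\Lambda(\Hs/j)$. For $j\in[\Hs-1]$, concavity gives $\Lambda(\frac{\Hs}{j+1})\ge\frac{j}{j+1}\Lambda(\frac\Hs j)$ and $\frac j\Hs\Lambda(\frac\Hs j)\le\ell_1\le n$. Hence $f_{j+1}\ge(jf_j-n)/(j+1)$, and so $T_{j+1}\ge(jT_j-n)/(j+1)$. Thus
\[
T_j-T_{j+1}\le\frac{2n}{j+1},
\]
which also holds for $j=0$. It follows that $-T'(u)\le2n/u$ for almost every $u>0$. Clearly $-G'(u)\le2n/u$ as well. Since $t/t_0=\Ns/n$, each of $T(t_0)-T(t)$ and $G(t_0)-G(t)$ is at most $2n\ln(\Ns/n)\le2\Km$.

By Theorem~\ref{thm:three}, or trivially if $t>\Hs$, the pair $(3r_0+2\Km,\,3r_1)$ therefore satisfies \eqref{eq:inner} at $t_0$. Its total downlink load is $3r_0+3\Km=3\Rm$.\hfill$\square$

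\section{Conclusions}\label{sec:end}
The load region of the cache-aided Fog-RAN is determined to within a factor of $3$ for every topology, even by a placement that does not know the topology. The factor is $2$ with $\Ls_1$ extra files per cache, and it approaches $2$ when $\Ms\gg\Ls_1$. Whether it is at most $2$ for all parameters without extra memory remains open.

\appendices
\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}
Let the users of the MBS request $F_{n+1},\dots,F_\Ns$. In this appendix every entropy is conditioned on these files and divided by $\Bs$. We omit the Fano terms, which vanish as $\Bs\to\infty$. Since $X_0$ determines these $\Km$ files, we have $H(X_0)\le r_0$. Also $H(X_{[\Hs]})\le r_1$.

Given sets $\Dc_h\subseteq[n]$ with $|\Dc_h|\le\ell_h$, choose demands in which the users of SBS $h$ request all files in $\Dc_h$. Put $Y_\Sc:=(Z_h,F_{\Dc_h}:h\in\Sc)$. For $j\notin\Sc$, the pair $(X,Z_j)$ determines $F_{\Dc_j}$, so
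\begin{equation}\label{eq:step}
H(X|Y_\Sc,Z_j)\ge H(F_{\Dc_j}|Y_\Sc,Z_j)+H(X|Y_{\Sc\cup\{j\}}).
\end{equation}
The left side is at most $H(X|Y_\Sc)$. Iterating, for every $s\in[\Hs]$,
\begin{equation}\label{eq:chain}
r_0+r_1\ge\sum_{k\in[s]}H(F_{\Dc_k}|Y_{[k-1]},Z_k).
\end{equation}
We average over random sets $\Dc_h$, using Han's inequality~\cite[Theorem 17.6.1]{ct} in the following form. If $\Dc$ is a uniformly random $a$-subset of a set $\Wc$ and $V$ is a fixed random variable, then
\begin{equation}\label{eq:han}
\E H(F_\Dc|V)\ge\frac{a}{|\Wc|}H(F_\Wc|V).
\end{equation}

\subsection{Proof of \eqref{eq:ca}}
Let the SBSs jointly request a uniformly random $J$-subset $\Dc$ of $[n]$. All messages are functions of $(X_0,Z_{[\Hs]})$. Hence $r_0\ge\E H(F_\Dc|Z_{[\Hs]})\ge\frac Jn(n-\Hs\Ms)$. The bound $r_0\ge0$ is clear.

\subsection{Proof of \eqref{eq:cb}}
The bound is affine in $\beta$ and the endpoints of its range are integers, so we may assume that $\beta$ is an integer. Let $\Dc_1,\dots,\Dc_s$ be uniformly random disjoint sets of sizes $\ell_1,\dots,\ell_{s-1},\beta-b_{s-1}$. Put
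\[
g_k:=\E H(F_{\Dc_k}|Y_{[k-1]},Z_k),\qquad u_k:=n-k\Ms-\sum_{i\le k}g_i,\qquad u_0:=n.
\]
The chain rule gives $\E H(Y_{[k-1]},Z_k)\le k\Ms+\sum_{i<k}g_i$. Therefore $\E H(F_{[n]}|Y_{[k-1]},Z_k)\ge u_{k-1}-\Ms$. Given the earlier sets, $\Dc_k$ is uniform among the $n-b_{k-1}$ remaining files, so \eqref{eq:han} yields $g_k\ge\frac{|\Dc_k|}{n-b_{k-1}}(u_{k-1}-\Ms)$. Equivalently,
\[
u_k\le\frac{n-b_{k-1}-|\Dc_k|}{n-b_{k-1}}\,(u_{k-1}-\Ms).
\]
Iterating this gives $u_s\le(n-\beta)\big(1-\Ms\sum_{h=0}^{s-1}\frac1{n-b_h}\big)$. By \eqref{eq:chain} we have $r_0+r_1\ge n-s\Ms-u_s$, and \eqref{eq:cb} follows.

\subsection{Proof of \eqref{eq:cc} and \eqref{eq:cd}}
Let the sets $\Dc_h$ be independent, with $\Dc_h$ uniform among the $\ell_h$-subsets of $[n]$. If $|\Sc|=k-1$ and $j\notin\Sc$, then $H(Y_\Sc,Z_j)\le k\Ms+(k-1)\ell_1$. So \eqref{eq:han} gives
\begin{equation}\label{eq:gain}
\E H(F_{\Dc_j}|Y_\Sc,Z_j)\ge\ell_j\epsilon_k.
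\end{equation}
Together with \eqref{eq:chain}, this proves \eqref{eq:cc}.

For \eqref{eq:cd}, average also over a uniformly random $k$-subset $\Sc$ of $[\Hs]$, and put
\[
\mu_k:=\E H(X_0|Y_\Sc),\qquad \sigma_k:=\E H(X_{[\Hs]}|X_0,Y_\Sc).
\]
Because $X_j$ is a function of $(X_0,Z_j)$,
\[
H(X|Y_\Sc,Z_j)\le H(X_0|Y_\Sc)+H(X_{[\Hs]}|X_0,Y_\Sc)-H(X_j|X_0,Y_\Sc).
\]
The messages $X_h$ with $h\in\Sc$ are determined by $(X_0,Y_\Sc)$. Hence
\[
\sum_{j\notin\Sc}H(X_j|X_0,Y_\Sc)\ge H(X_{[\Hs]}|X_0,Y_\Sc).
\]
Average \eqref{eq:step} over the sets $\Sc$ of size $k-1$ and over $j\notin\Sc$. The last two inequalities and \eqref{eq:gain} give
\[
\mu_{k-1}+\frac{\Hs-k}{\Hs-k+1}\,\sigma_{k-1}\ge\mu_k+\sigma_k+\bar\ell\epsilon_k .
\]
With $w_0:=1$ we have $w_k\frac{\Hs-k}{\Hs-k+1}\le w_{k-1}$. Also $w_k\le w$ and $\mu_{k-1}\ge\mu_k$. Multiplying by $w_k$ therefore yields
\[
w(\mu_{k-1}-\mu_k)+w_{k-1}\sigma_{k-1}-w_k\sigma_k\ge\bar\ell w_k\epsilon_k.
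\]
Sum over $k\in[\Hs]$ and use $\mu_0\le r_0$ and $\sigma_0\le r_1$.

\section{Proof of Theorem~\ref{thm:three}}\label{app:three}
\paragraph*{Achievability}
Fix $j\in[\Hs]$ and let $\eta:=\ell_{\lceil\Hs/j\rceil}$. Then $\Lambda(\Hs/j)=\eta\Hs/j+\sum_h[\ell_h-\eta]^+$. Moreover,
\[
d_\Tc\le(1+1/j)\eta+\sum_{h\in\Tc}[\ell_h-\eta]^+.
\]
There are $\binom{\Hs}{j+1}$ sets $\Tc$, and each $h$ lies in $\binom{\Hs-1}{j}$ of them. Summing gives $D_j\le(1-j/\Hs)\Lambda(\Hs/j)$.

Thus $(0,T_j)$ is achievable at $t=j\ge1$, and $(T_0,0)$ is achievable at $t=0$. Memory-sharing between adjacent integers gives the point $(G(t),T(t)-G(t))$. Moving load to the downlink gives all of \eqref{eq:inner}.

\paragraph*{Converse}
In view of \eqref{eq:ca}, it remains to prove $3(r_0+r_1)\ge T(t)$. Choose $m\in[\Hs-1]$ with $t\in[m,m+1]$, or take $m=1$ if $t<1$. We find one instance of \eqref{eq:cb} that suffices on the whole interval. Let $s_0:=\lfloor\Hs/(m+1)\rfloor\ge1$. We choose an integer $s\le s_0$ and a real $x\in[s-1,s]$ as follows.

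\emph{Case 1: $b_{s_0}\le n/2$.} Take $s=x=s_0$.

\emph{Case 2: $b_{s_0}>n/2$.} Let $s$ be the least index with $b_s>n/2$. Consider the continuous function $x\mapsto(3x-s)\Lambda(x)/x$. At $x=s$ it equals $2b_s>n$. If $s\ge2$, it is at most $2b_{s-1}\le n$ at $x=s-1$. If $s=1$, it equals $\ell_1\le n$ at $x=2/3$. Take an $x$ between these two points at which it equals $n$.

Put $\lambda:=\Lambda(x)/x$ and $z:=3x-s$. By concavity, $b_h\ge\lambda h$ for $h\le s-1$, and $\Lambda(y)\le\lambda y$ for $y\ge x$. In both cases
\[
z\lambda\le n,\qquad z\ge x,\qquad z>s-1,
\]
with $z\lambda=n$ in Case 2. The last two inequalities are clear in Case 1 and when $s=1$. In Case 2 with $s\ge2$, they follow from $2x\ge s$ and $\lambda(s-1)\le b_{s-1}\le z\lambda/2$.

Apply \eqref{eq:cb} with $\beta=\lambda x\le n$. The ratio $(\beta-b)/(n-b)$ is nonincreasing in $b<n$, so for $h\le s-1$,
\[
\Ms\,\frac{\beta-b_h}{n-b_h}\le\Ms\,\frac{\lambda(x-h)}{n-\lambda h}\le p\lambda\,\frac{z(x-h)}{z-h}.
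\]
Since $3(x-h)=(z-h)+(s-2h)$,
\[
3\sum_{h=0}^{s-1}\frac{z(x-h)}{z-h}=s(z+1)+z\sum_{h=1}^{s-1}\frac{s-2h}{z-h}\le s(z+1).
\]
The inequality holds because the terms $h$ and $s-h$ of the last sum add up to a nonpositive number. Hence
\[
3(r_0+r_1)\ge\Phi(p),\qquad\text{where }\ \Phi(q):=\lambda\big(z+s-s(z+1)q\big).
\]

As $\Phi$ is affine, it suffices to show $\Phi(j/\Hs)\ge T_j$ for $j\in\{m,m+1\}$, and also for $j=0$ when $m=1$. Let $q=j/\Hs$ with $j\in\{m,m+1\}$, so that $q\le1/s$.
\begin{itemize}
\item Suppose $q\ge1/(z+1)$. Then $\Phi(q)-\lambda(1/q-1)=\lambda(1-sq)\big((z+1)q-1\big)/q\ge0$. Also $T_j\le(1-q)\Lambda(1/q)\le\lambda(1/q-1)$, because $1/q\ge x$.
\item Suppose $q<1/(z+1)$. This cannot happen in Case 1, where $\Hs\le(m+1)s_0+m\le m(z+1)$. In Case 2, $\Phi(q)\ge\Phi(1/(z+1))=\lambda z=n\ge T_j$.
\end{itemize}
Finally let $m=1$ and $j=0$. In Case 2, $\Phi(0)\ge n\ge T_0$. In Case 1, $\Phi(0)=3b_{s_0}\ge3s_0b_\Hs/\Hs\ge T_0$, since $3\lfloor\Hs/2\rfloor\ge\Hs$.

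\section{Proof of Theorem~\ref{thm:two}}\label{app:two}
We first compare the scheme with an idealized converse, in which $\epsilon_k$ is replaced by $e_k:=[1-kp]^+$. Let $C:=\sum_k\ell_ke_k$. For $1\le t<\Hs$, let $m:=\lfloor t\rfloor$, take $w=2+1/m$ in \eqref{eq:eps}, and put
\[
Q:=\frac{m}{m+1}\,C+\frac{\bar\ell}{m+1}\sum_kw_ke_k.
\]
Let $C'$ and $Q'$ be the same expressions with $\epsilon_k$ in place of $e_k$. Since $(m+w)/(m+1)=1+1/m$, bounds \eqref{eq:cc} and \eqref{eq:cd} give
\begin{equation}\label{eq:comb}
r_0+r_1\ge C',\qquad (1+1/m)r_0+r_1\ge Q'.
\end{equation}
The second inequality holds for every positive integer $m$ with its corresponding $w$, whatever the memory.

\begin{lem}\label{lem:core}
With memory $pn<n$, the scheme achieves every $(x_0,x_1)\ge0$ that satisfies $x_0+x_1\ge2C$ together with
\[
x_0\ge G(t)\quad\text{if }t<1,\qquad\qquad (1+1/m)x_0+x_1\ge2Q\quad\text{if }t\ge1.
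\]
\end{lem}

\subsection{Proof of Lemma~\ref{lem:core}}
If $t<1$, then $T(t)\le(1-t)b_\Hs+t(1-1/\Hs)b_\Hs=b_\Hs(1-p)$. Chebyshev's inequality gives $2C\ge b_\Hs(2-(\Hs+1)p)\ge b_\Hs(1-p)$, so \eqref{eq:inner} applies.

Now let $t=m+\tau$ with $m\in[\Hs-1]$ and $0\le\tau<1$. Put
\[
\rho:=\frac{m+2}{m+1},\qquad A:=(1-\tau)A_m+\tau A_{m+1},\qquad D:=(1-\tau)D_m+\tau D_{m+1}.
\]
We will prove
\begin{equation}\label{eq:two}
\rho A\le2C,\qquad D\le2Q.
\end{equation}
To see that this suffices, note that the scheme achieves the convex, upward closed polygon $(1-\tau)\Pc_m+\tau\Pc_{m+1}$. Let $\psi(\theta)$ be the minimum of $\theta r_0+r_1$ over it. A point $(x_0,x_1)\ge0$ belongs to the polygon if $\theta x_0+x_1\ge\psi(\theta)$ for all $\theta\ge0$.

The function $\psi$ is piecewise linear with $\psi(0)=0$, and its only possible breakpoints are $1$, $\rho$ and $1+1/m$. It equals $D$ from $1+1/m$ onward. So only the three breakpoints need to be checked. For $\theta\in\{1,\rho\}$ we have $\psi(\theta)\le\theta A\le2C\le\theta x_0+x_1$. For $\theta=1+1/m$ we have $\psi(\theta)=D\le2Q\le\theta x_0+x_1$.

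\paragraph*{Step 1: equal occupancy numbers}
A superscript $\circ$ denotes the value of a quantity when every $\ell_h$ is replaced by $1$. Thus $A_j^\circ=(\Hs-j)/(j+1)$ and $D_j^\circ=(\Hs-j)/j$. The function $2C^\circ$ interpolates the convex function $1/p-1$ linearly between the points $p=1/s$, $s\in[\Hs]$. In particular $2C^\circ\ge1/p-1$.

Keep $m$ fixed and let $t$ range over $[m,m+1]$. All terms in \eqref{eq:two} are piecewise linear in $t$, with breakpoints only where $p=1/s$. At the endpoints $t=m$ and $t=m+1$,
\[
\rho A^\circ\le D^\circ=1/p-1\le2C^\circ\le2Q^\circ.
\]
It remains to check the points $t=\Hs/s\in(m,m+1)$. There $s\ge2$ and $2C^\circ=s-1$.

Since $\Hs\le s(m+1)-1$, we have $\Hs-m\le(s-1)(m+1)$. Therefore
\[
\rho A^\circ=\frac{\Hs-t}{m+1}+\frac{(1-\tau)(\Hs-m)}{(m+1)^2}\le\frac{(s-1)(t+1-\tau)}{m+1}=s-1.
\]
Next, $D^\circ=s-1+\frac{s\tau(1-\tau)}{m(m+1)}$. So $D^\circ\le2Q^\circ$ is equivalent to
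\begin{equation}\label{eq:need}
2\sum_{k=1}^{s-1}(w_k-1)\Big(1-\frac ks\Big)\ge\frac{s\tau(1-\tau)}{m}.
\end{equation}
If $s=2$, then $\Hs=2m+1$ and $\tau=1/2$, and both sides equal $1/(2m)$.

Let $s\ge3$. For $k<s$ we have $k/\Hs\le1/m$, and hence
\[
w_k-1=\min\Big\{1+\frac1m,\ \frac{k}{\Hs-k}\Big\}\ge\frac k\Hs+\frac{k^2}{\Hs^2}.
\]
Using $\sum_{k<s}k(1-k/s)=(s^2-1)/6$ and $\sum_{k<s}k^2(1-k/s)=s(s^2-1)/12$, the left side of \eqref{eq:need} is at least
\[
\frac{s^2-1}{3s}\cdot\frac{2t+1}{2t^2}\ge\frac{8s}{27}\cdot\frac{2t+1}{2t^2}.
\]
Put $v:=[\tau-1/2]^+$. The function $\frac{2t^2}{2t+1}=t-\frac12+\frac1{4t+2}$ is increasing and $t\le m+\frac12+v$. So it is at most $m+v+\frac18\le m(\frac98+v)$. Thus
\[
\frac{\tau(1-\tau)}{m}\cdot\frac{2t^2}{2t+1}\le\Big(\frac14-v^2\Big)\Big(\frac98+v\Big)\le\frac9{32}+\frac v4-\frac{9v^2}{8}\le\frac{85}{288}<\frac8{27}.
\]
This proves \eqref{eq:need}, and with it \eqref{eq:two} for equal occupancy numbers.

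\paragraph*{Step 2: arbitrary occupancy numbers}
By \eqref{eq:AD}, $A=\sum_h\ell_hc_h$, where $c_h$ is the probability that a random subset of $[\Hs]$ avoids $[h]$. The subset is uniform of size $m$ with probability $1-\tau$, and uniform of size $m+1$ otherwise. It contains any given element with probability $p$, so $0\le c_h-c_{h+1}\le p$.

Let $q_h:=2e_h-\rho c_h$. By Step 1, the mean $\bar q$ of $q_1,\dots,q_\Hs$ is nonnegative. Since $\rho\le2$, the sequence $q_h$ is nonincreasing as long as $hp\le1$. For $hp>1$ we have $q_h\le0\le\bar q$. Hence the indices with $q_h>\bar q$ form an initial segment $[h^*]$. As $\ell_h$ is nonincreasing,
\[
\sum_h\ell_h(q_h-\bar q)\ge\ell_{h^*}\sum_h(q_h-\bar q)=0.
\]
(If the segment is empty, all $q_h$ equal $\bar q$ and the left side is $0$.) In other words,
\begin{equation}\label{eq:cross}
\rho(A-\bar\ell A^\circ)\le2(C-\bar\ell C^\circ).
\end{equation}
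Adding $\rho\bar\ell A^\circ\le2\bar\ell C^\circ$ gives the first inequality of \eqref{eq:two}.

For the second, note that $a_\Tc\le\ell_\Tc\le(j+1)a_\Tc$ implies
\[
d_\Tc\le(1-j^{-2})a_\Tc+j^{-2}\ell_\Tc,
\]
with equality when all $\ell_h$ are equal. The sum of $\ell_\Tc$ over all $\Tc$ depends only on $\bar\ell$. Therefore
\[
D_j-\bar\ell D_j^\circ\le(1-j^{-2})(A_j-\bar\ell A_j^\circ).
\]
Here $A_j-\bar\ell A_j^\circ\ge0$ by Chebyshev's inequality, and $1-j^{-2}\le\frac m{m+1}\rho$ for $j\in\{m,m+1\}$. With \eqref{eq:cross} we obtain
\[
D-\bar\ell D^\circ\le\frac{2m}{m+1}(C-\bar\ell C^\circ)=2Q-2\bar\ell Q^\circ.
\]
Adding $\bar\ell D^\circ\le2\bar\ell Q^\circ$ completes the proof of \eqref{eq:two}.\hfill$\square$

\subsection{Proof of Part 1}
Let $p^+:=(\Ms+\ell_1)/n$. If $p^+\ge1$, the pair $(0,0)$ is achievable. Otherwise $\epsilon_k\ge[1-kp^+]^+$ and $G(t)\ge G(\Hs p^+)$. By \eqref{eq:ca} and \eqref{eq:comb}, the pair $(2r_0,2r_1)$ satisfies the hypotheses of Lemma~\ref{lem:core} at $p^+$.

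\subsection{Proof of Part 2}
The factor $3$ is Theorem~\ref{thm:three}, and the case $p=1$ is trivial. Let $p<1$ and $\nu:=\ell_1/\Ms$. Then
\[
\epsilon_k=[1-p-(k-1)(1+\nu)p]^+\le e_k.
\]
For $I\in[\Hs]$, consider $\phi(u):=u\sum_{i=0}^{I-1}[1-p-iu]^+$ for $u>0$. Where exactly $I'$ of its terms are positive, its derivative is $I'(1-p-(I'-1)u)\ge0$. So $\phi(p)\le\phi((1+\nu)p)$, that is,
\[
\sum_{k\le I}(e_k-\epsilon_k)\le\nu\sum_{k\le I}\epsilon_k.
\]
Since $\ell_k$ is nonincreasing, summation by parts gives $C-C'\le\nu C'$. If $t\ge1$, then $w_k\le w$ and Chebyshev's inequality give
\[
\bar\ell\sum_kw_k(e_k-\epsilon_k)\le w\nu\bar\ell\sum_k\epsilon_k\le w\nu C',
\]
so that $Q-Q'\le(1+1/m)\nu C'\le2\nu C'$. By \eqref{eq:ca} and \eqref{eq:comb}, the pair $2(1+2\nu)(r_0,r_1)$ satisfies the hypotheses of Lemma~\ref{lem:core} at $p$.

\end{document}
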